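\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate,cite}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\vu}{{\mathbf u}}
\newcommand{\vv}{{\mathbf v}}
\newcommand{\vh}{{\mathbf h}}
\newcommand{\wtp}{{\rm wt_p}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\PG}{{\rm PG}}
\newcommand{\etal}{{\em et al.}}

\title{Maximum Distance Separable Symbol-Pair Codes of Superquadratic Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how long a $q$-ary maximum distance separable (MDS) symbol-pair code can be.
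Chee, Ji, Kiah, Wang and Yin obtained length $\Omega(q^2)$, and later constructions have not gone beyond this order.
We show that for prime $q$, linear MDS symbol-pair codes of pair-distance six exist for every length up to $q^{11/4-o(1)}$.
The exponent $11/4$ is best possible for linear codes of this pair-distance.
We also show that every nontrivial MDS symbol-pair code, linear or not, has length less than $(q+1)^3$.
In addition, for prime powers $q$, we obtain length $\Omega(q^2)$ for pair-distances seven, eight and nine, and superlinear length for every fixed pair-distance.
\end{abstract}

\section{Introduction}

Symbol-pair codes were proposed by Cassuto and Blaum \cite{CB} for storage media that are read two adjacent symbols at a time.
Chee \etal{} \cite{Chee} proved a Singleton-type bound for these codes and called the codes that attain it MDS.
They found that $q$-ary MDS symbol-pair codes of length $n$ and pair-distance $n-1$ or $n-2$ can have $n=\Omega(q^2)$.
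They also conjectured that MDS symbol-pair codes of given length and pair-distance exist over all large alphabets.
This now follows from \cite[Proposition 3.1]{Chee} and the corresponding result of Keevash for classical MDS codes \cite{Keevash} (see \cite[Remark 17.2]{Potapov}).

The question of length has remained open.
Kai \etal{} \cite{KZL} constructed MDS codes of quadratic length for pair-distances five and six.
Ding \etal{} \cite{Ding} showed that the longest linear MDS codes of pair-distance five have length $q^2+q+1$, and obtained all lengths up to $q^2+1$ for pair-distance six.
The longest family in the recent table of He \etal{} \cite{He} has pair-distance six and length $2q^2-2q$, with $q$ prime.
For pair-distance seven, Li and Ge \cite{LiGe} gave an algorithm that produces individual codes.
However, for fixed pair-distance at least seven, the infinite families known to us have length $O(q)$ \cite{Ding,MaLuo,QiuFang,He}.
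In the other direction, Chen \cite[Corollary 4.2]{Chen} bounded the length by $(d-1)(q^5-1)/(4(q-1))$ when the pair-distance $d$ exceeds $17$.

This paper shows that the quadratic order can be exceeded by a power of $q$.
Our main result, Theorem \ref{thm:main}, is that the maximum length of a linear MDS symbol-pair code of pair-distance six over a prime field $\FF_q$ is
\[
q^{11/4+o(1)}.
\]
The upper bound holds over all finite fields, and the construction also works over many extension fields.
We complement this with a cubic upper bound for all nontrivial MDS symbol-pair codes, and with longer codes for every fixed pair-distance at least seven.

The main result rests on a connection with {\em induced matchings}, that is, sets of points each of which lies on a line that avoids the others.
These are the complements of weak Nikodym sets \cite{LSW}.
Hunter \etal{} \cite{HPVZ} built large induced matchings from tangents to translated parabolas.
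Pohoata \cite{Pohoata} reached the optimal exponent in the plane by translating by trace-zero integers of a totally real field.
We use both ideas.
We also recall an announcement, for which we cannot give a reference, that the sharp Nikodym exponent in dimension $m$ is $m-2^{1-m}$.
The use of two scales in Appendix \ref{app:local} and the two-step polynomial argument in Appendix \ref{app:poly} are reconstructed from that recollection.
We prove both in full, but claim no priority for them, or for the exponent $11/4$ in the matching problem.
A code requires more than a matching: each line must pass through the next point of a single long cycle, and no four consecutive points may be coplanar.
Our construction meets these requirements with no loss in the exponent.

Section \ref{sec:prelim} translates the problem into geometry and gives the cubic bound.
Section \ref{sec:field} constructs codes from number fields, and Section \ref{sec:six} determines the exponent for pair-distance six.
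Section \ref{sec:larger} treats larger pair-distances.
Two technical proofs are given in the appendices.

\section{Preliminaries}\label{sec:prelim}

Let $\Sigma$ be an alphabet of size $q\ge 2$, and index the coordinates of $\Sigma^n$ by $\ZZ_n$.
The {\em pair-distance} of $\vu,\vv\in\Sigma^n$ is the number of $i\in\ZZ_n$ with $(u_i,u_{i+1})\ne(v_i,v_{i+1})$.
An {\em $(n,d)_q$-symbol-pair code} is a subset of $\Sigma^n$ with minimum pair-distance $d$.
For $2\le d\le n$, such a code has at most $q^{n-d+2}$ words \cite[Theorem 2.1]{Chee}, and it is {\em MDS} if equality holds.
When $d\le4$ or $d=n$, MDS codes exist for all $n\ge d$ and all $q$ \cite[Section IV]{Chee}.
We therefore call an MDS code {\em nontrivial} if $5\le d\le n-1$.
For a prime power $q$ and $d\ge5$, let $N_d(q)$ be the largest length of an $\FF_q$-linear MDS symbol-pair code of pair-distance $d$.

For $I\subseteq\ZZ_n$, let $\wtp(I)=|I\cup(I-1)|$.
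This is the pair-distance between two words that differ exactly on $I$, and it is monotone under inclusion.
If $I\neq\ZZ_n$ consists of $\nu$ {\em runs} (maximal cyclic intervals), then $\wtp(I)=|I|+\nu$.
The following parity-check criterion is standard.

\begin{prop}\label{prop:check}
Let $3\le d\le n$.
A linear MDS $(n,d)_q$-symbol-pair code exists if and only if there are vectors $\vh_i\in\FF_q^{d-2}$, $i\in\ZZ_n$, such that $(\vh_i)_{i\in I}$ is linearly independent whenever $\wtp(I)\le d-1$.
\end{prop}

\begin{IEEEproof}
The condition says that $\C=\{\vu\in\FF_q^n:\sum_i u_i\vh_i=\mathbf 0\}$ has pair-distance at least $d$.
So it holds for the columns of a parity-check matrix of a linear MDS code.
Conversely, the condition makes any $d-2$ consecutive vectors independent, so that $|\C|=q^{n-d+2}$.
The Singleton-type bound then forces the pair-distance to be exactly $d$.
\end{IEEEproof}

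\begin{cor}\label{cor:geometry}
Let $n\ge6$.
A linear MDS $(n,6)_q$-symbol-pair code exists if and only if there are points $P_i\in\PG(3,q)$, $i\in\ZZ_n$, such that
\begin{enumerate}[(C1)]
\item no four cyclically consecutive points are coplanar, and
\item $P_j$ is not on the line $P_iP_{i+1}$ whenever $j\notin\{i,i+1\}$.
\end{enumerate}
\end{cor}

\begin{IEEEproof}
A nonempty set $I$ has $\wtp(I)\le5$ exactly when it is one run of length at most four, or two runs of total length at most three.
Apply Proposition \ref{prop:check}.
\end{IEEEproof}

Note that (C2) allows many collinear triples.
This is why the bound $q^2+1$ for caps in $\PG(3,q)$, $q>2$, does not limit the length.
We next give a limit that applies to all codes.

\begin{thm}\label{thm:cubic}
Every nontrivial MDS $(n,d)_q$-symbol-pair code satisfies $d\le2(q^2+q+1)$ and $n<(q+1)^3$.
\end{thm}

\begin{IEEEproof}
Let $\C$ be such a code and let $k=n-d+2\ge3$.
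Choose $q^3$ codewords that agree on the first $k-3$ coordinates.
Two of them agree in at most $n-d=k-2$ pair positions, of which at least $k-4$ lie within these coordinates.
The other $d+1$ coordinates contain $d$ pair positions, and two chosen words agree in at most two of these.
By convexity, each such position is an agreement for at least $q^6/q^2-q^3$ ordered pairs of distinct chosen words.
Hence $dq^3(q-1)\le2q^3(q^3-1)$, which is the first bound.

Now identify $\Sigma$ with $\ZZ_q$.
If $A\subseteq\Sigma^n$ has diameter at most $d-1$ in the pair-distance, then the translates $\vu+A$, $\vu\in\C$, are disjoint, and so $|A|\le q^{d-2}$.
For $d=5$, take the words with at most one nonzero entry.
This gives $n\le q^2+q+1$.
For $d\ge6$, take the words with at most one nonzero entry outside the first $d-6$ coordinates.
The diameter is at most $(d-5)+4$, and so $1+(n-d+6)(q-1)\le q^4$.
Therefore
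\[
n\le d-5+q^3+q^2+q\le q^3+3q^2+3q-3<(q+1)^3. \IEEEQEDhereeqn
\]
\end{IEEEproof}

\section{MDS Symbol-Pair Codes from Totally Real Number Fields}\label{sec:field}

In this section, we establish the following.

\begin{prop}\label{prop:field}
Let $F$ be a totally real number field of degree $r\ge2$, with ring of integers $\OO$.
There is a constant $c_F>0$ with the following property.
If $\FF_q$ is a residue field of $\OO$, then a linear MDS $(n,6)_q$-symbol-pair code exists whenever
\[
6\le n\le c_F\,q^{11/4-2/r}.
\]
\end{prop}

We assign to each index $i$ a small grid in $\FF_q^3$, from which $P_i$ is to be chosen.
The grids are placed so that (C2) can fail for only boundedly many $j$ for each $i$, whatever the choices.
A greedy choice of the points then avoids these failures.

\subsection{A Cycle of Grids}

For $x\in F$, let $|x|$ be the largest absolute value of a conjugate of $x$, and let $\Tr(x)$ be its trace to $\QQ$.
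Since all conjugates are real,
\begin{equation}\label{eq:trace}
|xy|\le|x||y|,\qquad |\Tr(x)|\le r|x|,\qquad |x|^2\le\Tr(x^2).
\end{equation}
Let $\phi:\OO\to\FF_q$ be a surjective ring homomorphism and put $X=q^{1/(4r)}$.
A nonzero element of $\ker\phi$ has a nonzero norm divisible by $q$.
Hence, for $x\in\OO$,
\begin{equation}\label{eq:lift}
\phi(x)=0\text{ and }|x|<X^4\quad\Longrightarrow\quad x=0.
\end{equation}

The construction has two parameters, a positive integer $K$ and a real number $0<\delta<1$.
We assume $\delta X^2\ge1$.
In this section and in Appendix \ref{app:local}, $x=O(Y)$ means that $|x|/Y$ is bounded in terms of $F$ alone, while $O_K(Y)$ allows the bound to depend on $K$ as well.
Neither depends on $\delta$, $q$ or $n$.

Fix $\ZZ$-bases of $\OO$ and of $\Lambda=\{a\in\OO:\Tr(a)=0\}$, which has rank $r-1$.
Let $B$ be the box of all $(\beta,\alpha,\alpha')\in\OO\times\Lambda\times\Lambda$ such that the coordinates of $\beta$ lie in $[0,\delta X^3]$ and those of $\alpha$ and $\alpha'$ lie in $[0,\delta X^4]$.
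Then
\begin{equation}\label{eq:box}
|B|\ge(\delta X^3)^r(\delta X^4)^{2r-2}=\delta^{3r-2}q^{11/4-2/r}.
\end{equation}
Write $\|(\beta,\alpha,\alpha')\|=\max\{|\beta|,|\alpha|,|\alpha'|\}$.

Let $6\le n\le|B|$.
The box has a Hamilton path in which each step changes one coordinate by one.
Take its first $n$ vertices, and list those in even positions in increasing order, followed by those in odd positions in decreasing order.
This gives distinct elements
\[
v_i=(\beta_i,\alpha_i,\alpha_i')\in B,\qquad\text{with }\|v_{i+1}-v_i\|=O(1)\text{ for all }i\in\ZZ_n.
\]
Choose also $\theta_i\in\{0,1,2\}$ with $\theta_{i+1}\ne\theta_i$ for all $i\in\ZZ_n$.

Let $Q=\lceil\delta X^2\rceil$.
For $b\in\OO$, round down the coordinates of $b^2/Q$ to obtain $g(b)\in\OO$ with $g(b)=b^2/Q+O(1)$.
For $\eta_i,\eta_i'\in\{0,1,\ldots,K-1\}$, put
\[
b_i=K(3\beta_i+\theta_i),\qquad a_i=K^2\alpha_i+\eta_i,\qquad a_i'=K^2\alpha_i'+\eta_i',
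\]
and
\begin{equation}\label{eq:points}
P_i=\big(\phi(b_i),\ \phi(g(b_i)+a_i),\ \phi(b_i^2+a_i')\big)\in\FF_q^3.
\end{equation}
As $\eta_i$ and $\eta_i'$ vary, $P_i$ ranges over a grid $G_i$ in the plane $\Pi_i$ of points with first coordinate $\phi(b_i)$.

\begin{lem}\label{lem:local}
There is a constant $c_1$, depending only on $F$, such that the following hold for every $K$ and every $\delta\le\delta_0(F,K)$.
\begin{enumerate}[(i)]
\item Each $G_i$ is a $K\times K$ grid, and $\Pi_i\ne\Pi_{i+1}$.
\item For any choice of the points $P_i\in G_i$, if $P_j$ lies on the line $P_iP_{i+1}$, then $\|v_j-v_i\|\le c_1$.
\end{enumerate}
\end{lem}

The proof is given in Appendix \ref{app:local}.
The essential point is that $c_1$ does not depend on $K$.

\subsection{Choosing the Points}

\begin{IEEEproof}[Proof of Proposition \ref{prop:field}]
Define a graph on $\ZZ_n$ by joining distinct $i$ and $j$ when $\|v_i-v_j\|\le c_2$.
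Here $c_2$ depends only on $F$, and is so large that any four consecutive indices form a clique, and $\{i,i+1,j\}$ is a clique whenever $\|v_j-v_i\|\le c_1$.
Since the $v_i$ are distinct lattice points, all degrees are at most some integer $D$ that depends only on $F$.
Take $K=D^2+5$ and $\delta=\delta_0(F,K)$.

We choose $P_0,P_1,\ldots,P_{n-1}$ in turn, with $P_i\in G_i$, so that the points chosen so far satisfy the following.
\begin{enumerate}[(a)]
\item Points indexed by a clique of size at most three are affinely independent.
\item Points indexed by four cyclically consecutive indices are affinely independent.
\end{enumerate}
To preserve (a), the point $P_i$ must avoid at most $D$ points and $\binom D2$ lines.
To preserve (b), it must avoid at most four planes, each spanned by three points that are independent by (a).
Each of these planes contains $P_{i-1}$ or $P_{i+1}$, and so differs from $\Pi_i$.
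A line, or a plane other than $\Pi_i$, meets $G_i$ in at most $K$ points.
Hence at most
\[
D+\Big(\tbinom D2+4\Big)K\le(D^2+4)K<K^2
\]
points of $G_i$ are excluded, and $P_i$ can be chosen.

Condition (C1) is (b).
If (C2) failed for $i$ and $j$, then $\{i,i+1,j\}$ would be a clique by Lemma \ref{lem:local}, contrary to (a).
By Corollary \ref{cor:geometry} and \eqref{eq:box}, the proposition holds with $c_F=\delta^{3r-2}$ whenever $\delta X^2\ge1$.
This excludes only finitely many $q$, and we decrease $c_F$ so that the range of $n$ is empty for these.
\end{IEEEproof}

\section{The Maximum Length of Linear MDS Symbol-Pair Codes with Pair-Distance Six}\label{sec:six}

We now show that the exponent in Proposition \ref{prop:field} can be brought arbitrarily close to $11/4$, and that no larger exponent is possible.

\begin{thm}\label{thm:main}
The following hold.
\begin{enumerate}[(i)]
\item $N_6(q)\le200\,q^{11/4}$ for every prime power $q$.
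\item Let $\epsilon>0$. For every sufficiently large prime $q$, a linear MDS $(n,6)_q$-symbol-pair code exists for all $6\le n\le q^{11/4-\epsilon}$.
\item More generally, fix a totally real field $E$ of degree $e$. Then (ii) holds for $q=p^e$, for every sufficiently large prime $p$ that is inert in $E$.
\end{enumerate}
In particular, $N_6(q)=q^{11/4+o(1)}$ as $q\to\infty$ through the primes.
\end{thm}

For (i), we need the following bound, which is proved in Appendix \ref{app:poly}.

\begin{prop}\label{prop:poly}
Let $S\subseteq\FF_q^3$.
Suppose that there are distinct lines $\ell_x$, $x\in S$, such that $\ell_x$ contains $x$ and at most one other point of $S$.
Then $|S|\le100\,q^{11/4}$.
\end{prop}

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}]
Let $P_0,\ldots,P_{n-1}$ satisfy (C1) and (C2).
These points are distinct, and so are the lines $P_iP_{i+1}$.
By averaging, some plane contains at most $n/2$ of the points.
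Take it as the plane at infinity, let $S$ consist of the remaining points, and assign to $P_i\in S$ the line $P_iP_{i+1}$.
Proposition \ref{prop:poly} gives (i).

Since (ii) is the case $E=\QQ$ of (iii), it remains to prove (iii).
Choose $s\geq1$ with $2^{1-s}<\epsilon$, let $p_1<\cdots<p_{2s}$ be the first $2s$ primes, and let $p>p_{2s}$ be inert in $E$.
For each $1\le j\le s$, one of $p_{2j-1}$, $p_{2j}$ and $p_{2j-1}p_{2j}$ is a square modulo $p$.
Call it $m_j$.
The field $F_1=\QQ(\sqrt{m_1},\ldots,\sqrt{m_s})$ is totally real of degree $2^s$, and $p$ splits completely in it.

The compositum $F=EF_1$ is totally real of degree $r\ge2^s$.
Each of its completions above $p$ equals the completion of $E$, and so has residue field $\FF_{p^e}$.
As $p$ varies, at most $3^s$ fields $F$ occur, so the constants $c_F$ are bounded away from zero.
Since $2/r\le2^{1-s}<\epsilon$, Proposition \ref{prop:field} gives (iii).
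\end{IEEEproof}

\section{Long MDS Symbol-Pair Codes with Larger Pair-Distances}\label{sec:larger}

The results of this section hold over all finite fields.

\begin{thm}\label{thm:larger}
For each $d\ge7$ there is $c_d>0$ such that, for every prime power $q$, a linear MDS $(n,d)_q$-symbol-pair code exists whenever
\begin{enumerate}[(i)]
\item $d\le n\le c_d\,q^{1+1/\lfloor(d-3)/2\rfloor}$, or
\item $d\in\{7,8,9\}$ and $d\le n\le c_d\,q^2$.
\end{enumerate}
\end{thm}

We choose the columns of a parity-check matrix at random.
Given a probability distribution on $\FF_q^{d-2}$, let $\rho_w$ be the probability that $w$ independent samples form a minimal linearly dependent family.
Put $\nu_w=\min\{w,d-1-w\}$.

\begin{lem}\label{lem:lll}
Let $n\ge d$.
If $\sum_{w=1}^{d-2}\rho_w\,n^{\nu_w-1}\le 1/(4d^{d+2})$, then a linear MDS $(n,d)_q$-symbol-pair code exists.
\end{lem}

\begin{IEEEproof}
Sample $\vh_0,\ldots,\vh_{n-1}$ independently.
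For nonempty $I$ with $\wtp(I)\le d-1$, let $A_I$ be the event that $(\vh_i)_{i\in I}$ is minimally dependent.
If $|I|=w$, then $w\le d-2$ and $I$ has at most $\nu_w$ runs.
A set $I$ is determined by the starting points and lengths of its runs.
So a given index lies in at most $d^{d+1}n^{\nu_w-1}$ such sets of size $w$.
It follows that for each $I$, the probabilities of the events $A_J$ with $J\cap I\ne\emptyset$ sum to at most $1/4$.
By the Lov\'asz local lemma \cite[Lemma 5.1.1]{AS}, with weights $2\Pr(A_I)$, there is an outcome in which no $A_I$ occurs.
Every dependent family contains a minimal one, so Proposition \ref{prop:check} applies.
\end{IEEEproof}

For (ii), we sample from a point set found by Pavese.

\begin{thm}[{Pavese \cite[Theorems 4.5 and 4.7]{Pavese}}]\label{thm:pavese}
For every prime power $q\ge4$, there is a set of $q^2-q+1$ points of $\PG(6,q)$ with at most four points in each three-dimensional projective subspace, and at most six in each four-dimensional one.
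\end{thm}

\begin{IEEEproof}[Proof of Theorem \ref{thm:larger}]
By decreasing $c_d$, we may assume that $c_d\le1$ and that $q$ is large in terms of $d$.

(i) Use the uniform distribution, for which $\rho_w\le q^{-(d-1-w)}\le q^{-\nu_w}$.
Let $\tau=\lfloor(d-1)/2\rfloor$, so that $\nu_w\le\tau$ and $n\le c_d\,q^{\tau/(\tau-1)}$.
Then $\rho_wn^{\nu_w-1}$ is at most $1/q$ if $\nu_w=1$, and at most $c_d$ otherwise.
So Lemma \ref{lem:lll} applies when $c_d$ is small.

(ii) Let $m=d-2$, and project the set of Theorem \ref{thm:pavese} from $7-m$ of its points.
We obtain a set $Y$ of $N\ge q^2-q-1$ points of $\PG(m-1,q)$.
Any $m-2$ points of $Y$ are independent, and any vector subspace of dimension $m-2$ contains at most $m-1$ points of $Y$.

Sample uniformly from a set of representatives of $Y$.
Then $\rho_1=0$, $\rho_2=1/N$, $\rho_w=0$ for $3\le w\le m-2$, and $\rho_{m-1}\le1/N$.
To bound $\rho_m$, suppose that the first $m-1$ samples are independent.
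Their span is the union of $q+1$ subspaces of dimension $m-2$ through the first $m-3$ samples, and each of these contains at most two further points of $Y$.
Hence $\rho_m\le2(q+1)/N$.
Since $\nu_2=\nu_{m-1}=2$ and $\nu_m=1$, the sum in Lemma \ref{lem:lll} is at most $2(n+q+1)/N$.
This is small enough when $c_d$ is small.
\end{IEEEproof}

Table \ref{tab:summary} collects the resulting bounds.

\begin{table}[hbtp]
\centering
\caption{Bounds on $N_d(q)$ for Fixed $d$ and Large $q$}
\label{tab:summary}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{clll}
\hline
$d$ & Lower bound & Upper bound & Authority\\
\hline
$5$ & $q^2+q+1$ & $q^2+q+1$ & Ding \etal{} \cite{Ding}\\
$6$ & $q^{11/4-o(1)}$, $q$ prime & $200\,q^{11/4}$ & Theorem \ref{thm:main}\\
$7,8,9$ & $\Omega(q^2)$ & $(q+1)^3$ & Theorems \ref{thm:larger} and \ref{thm:cubic}\\
$\ge10$ & $\Omega(q^{1+1/\lfloor(d-3)/2\rfloor})$ & $(q+1)^3$ & Theorems \ref{thm:larger} and \ref{thm:cubic}\\
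\hline
\end{tabular}
\end{table}

\section{Conclusion}

We showed that MDS symbol-pair codes over prime fields can have length $q^{11/4-o(1)}$, and that this exponent is exact for linear codes of pair-distance six.
The construction is asymptotic, and we made no attempt to obtain useful constants for small $q$.

We have not determined the exponent for the class of all nontrivial MDS symbol-pair codes.
For prime $q$, our results place it between $11/4$ and $3$.
Any improvement of the lower end must use nonlinear codes or pair-distance at least seven.
It also remains open whether Theorem \ref{thm:main}(ii) holds over fields of fixed characteristic, and whether $N_d(q)=\Omega(q^2)$ for $d\ge10$.

\appendices

\section{Collinear Points in the Cycle of Grids}\label{app:local}

\begin{IEEEproof}[Proof of Lemma \ref{lem:local}]
We take $\delta_0$ so small that each of the quantities below that is shown to be $O_K(\delta X^4)$ has $|\cdot|<X^4$.
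Then \eqref{eq:lift} applies to it.
Recall that $\delta X^2\ge1$, so that $\delta X^2\le Q\le2\delta X^2$ and $O_K(1)$ is $O_K(\delta X^4)$.

Put $b=b_i$ and $t_0=b_{i+1}-b_i$.
The element
\[
t_0/K=3(\beta_{i+1}-\beta_i)+\theta_{i+1}-\theta_i
\]
of $\OO$ is $O(1)$.
It is nonzero because $\pm1,\pm2\notin3\OO$.
So it belongs to a finite set of nonzero elements that depends only on $F$, and
\begin{equation}\label{eq:t0}
t_0=O(K),\qquad 1/t_0=O(1/K).
\end{equation}
By \eqref{eq:lift}, none of $t_0,1,2,\ldots,K-1$ lies in $\ker\phi$.
This proves (i).

For (ii), put $t=b_j-b_i$.
From the definitions, we have
\begin{gather}
b,\ t=O_K(\delta X^3),\qquad a_j-a_i,\ a_j'-a_i'=O_K(\delta X^4),\label{eq:sizes}\\
a_{i+1}-a_i,\ a'_{i+1}-a'_i=O(K^2),\label{eq:step}\\
\Tr(a_j-a_i),\ \Tr(a_j'-a_i')=O(K).\label{eq:smalltrace}
\end{gather}
The last line holds because all $\alpha$'s have trace zero.
By \eqref{eq:points}, the vectors $P_j-P_i$ and $P_{i+1}-P_i$ are the images under $\phi$ of $(t,y,z)$ and $(t_0,y_0,z_0)$ in $\OO^3$, where
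\begin{align*}
y&=\frac{2bt+t^2}{Q}+a_j-a_i+O(1), & z&=2bt+t^2+a_j'-a_i',\\
y_0&=\frac{2bt_0+t_0^2}{Q}+a_{i+1}-a_i+O(1), & z_0&=2bt_0+t_0^2+a_{i+1}'-a_i'.
\end{align*}
If $P_j$ lies on $P_iP_{i+1}$, then $t_0y-ty_0$ and $t_0z-tz_0$ lie in $\ker\phi$.
We use these two facts in turn.

{\em The coarse scale.}
By \eqref{eq:t0}--\eqref{eq:step}, we have $y=O_K(\delta X^4)$ and $y_0=O_K(X)$.
Hence $t_0y-ty_0=O_K(\delta X^4)$, and so $t_0y=ty_0$ in $F$.
By \eqref{eq:t0} and \eqref{eq:step}, we have $y_0/t_0=2b/Q+O(K)$.
Substituting in $y=t\,(y_0/t_0)$ and cancelling $2bt/Q$ gives
\begin{equation}\label{eq:coarse}
t^2/Q+(a_j-a_i)=O(K|t|+1).
\end{equation}
Take traces.
By \eqref{eq:trace} and \eqref{eq:smalltrace}, we get $|t|^2/Q=O(K|t|+K)$.
Therefore $t=O(KQ)=O_K(\delta X^2)$.

{\em The fine scale.}
The terms containing $b$ cancel in
\[
t_0z-tz_0=t_0\,(t^2+a_j'-a_i')-t\,(t_0^2+a_{i+1}'-a_i').
\]
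With the new bound on $t$, this element is $O_K(\delta X^4)$, and so it is zero.
Dividing by $t_0$ and using \eqref{eq:t0} and \eqref{eq:step} gives
\begin{equation}\label{eq:fine}
t^2+(a_j'-a_i')=O(K|t|).
\end{equation}
Taking traces again, we get $|t|^2=O(K|t|+K)$, and hence $t=O(K)$.

Now \eqref{eq:coarse} and \eqref{eq:fine} show that $a_j-a_i$ and $a_j'-a_i'$ are $O(K^2)$.
By the definitions of $b_i$, $a_i$ and $a_i'$, each of $\beta_j-\beta_i$, $\alpha_j-\alpha_i$ and $\alpha_j'-\alpha_i'$ is $O(1)$.
This proves (ii).
\end{IEEEproof}

\section{Point Sets with Many Sparse Lines}\label{app:poly}

We prove Proposition \ref{prop:poly} by the polynomial method with multiplicities (see \cite{DKSS}).
Let $S$ and $\ell_x$ be as in that proposition.
Let $R=\overline{\FF}_q[X_1,X_2,X_3]$, let $R_T$ be the space of polynomials of degree at most $T$, and let $\mm_y$ be the maximal ideal of a point $y$.
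We regard the lines as lines over $\overline{\FF}_q$.

\begin{lem}\label{lem:interp}
For $s\ge1$, the natural map $R_{(s+2)q}\to\prod_{y\in\FF_q^3}R/\mm_y^s$ is surjective.
\end{lem}

\begin{IEEEproof}
The map from $R$ is surjective by the Chinese remainder theorem.
The space $R$ is spanned by the products $\prod_{j=1}^3X_j^{u_j}(X_j^q-X_j)^{w_j}$ with $0\le u_j<q$ and $w_j\ge0$.
Those with $w_1+w_2+w_3\ge s$ map to zero.
The others have degree at most $3(q-1)+(s-1)q\le(s+2)q$.
\end{IEEEproof}

\begin{lem}\label{lem:vanish}
Let $q\ge4$ and $1\le s\le q$.
Let $f\in R$ vanish on $\ell_x$ for all $x$ in a subset $S'$ of $S$.
Suppose that either
\begin{enumerate}[(i)]
\item $f=0$ and $|S'|>240\,q^3/s$, or
\item $f$ is irreducible of degree $\Delta$ and $|S'|>40\,\Delta q^2/s$.
\end{enumerate}
Then some $h\in R\setminus(f)$ of degree less than $sq$ vanishes on $\ell_x$ for all $x\in S'$.
\end{lem}

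\begin{IEEEproof}
Put
\[
H(T)=\dim R_T/(R_T\cap(f)),\qquad\lambda_y=\dim R/((f)+\mm_y^s).
\]
Let $T_0=s(q-2)-1$ and $T_1=(s+2)q$, so that $T_1-T_0\le5q$ and $T_1+2\le4sq$.
We claim that
\begin{equation}\label{eq:gain}
\sum_{x\in S'}\lambda_x>H(T_1)-H(T_0).
\end{equation}

In case (i), we have $\lambda_x=\binom{s+2}3\ge s^3/6$.
Also $H(T)-H(T-1)=\binom{T+2}2\le8s^2q^2$ for $T_0<T\le T_1$.
So the right side of \eqref{eq:gain} is at most $40s^2q^3$, and the claim follows.

In case (ii), we have $f\in\mm_x$ for $x\in S'$.
So multiplication by $f$ on $R/\mm_x^s$ factors through $R/\mm_x^{s-1}$, and
\[
\lambda_x\ge\binom{s+2}3-\binom{s+1}3\ge s^2/2.
\]
Also $H(T)=\dim R_T-\dim R_{T-\Delta}$, which gives $H(T)-H(T-1)\le\Delta(T+1)\le4\Delta sq$ for $T_0<T\le T_1$.
So the right side of \eqref{eq:gain} is at most $20\Delta sq^2$, and the claim follows again.

Lemma \ref{lem:interp} gives $\sum_{y\in\FF_q^3}\lambda_y\le H(T_1)$.
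Together with \eqref{eq:gain}, this yields $\sum_{y\in\FF_q^3\setminus S'}\lambda_y<H(T_0)$.
Hence there is $h\in R_{T_0}\setminus(f)$ that lies in $(f)+\mm_y^s$ for every $y\in\FF_q^3\setminus S'$.
Let $x\in S'$.
Since $f$ vanishes on $\ell_x$, the restriction of $h$ to $\ell_x$ vanishes to order at least $s$ at each of at least $q-2$ points.
Its degree is less than $s(q-2)$, so it is zero.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition \ref{prop:poly}]
Suppose that $|S|>100\,q^{11/4}$.
Since $|S|\le q^3$, this forces $q>10^8$.

We first show that an irreducible polynomial $f$ of degree $\Delta$ vanishes on at most $40\,\Delta q^{3/2}$ of the lines $\ell_x$.
Otherwise, apply Lemma \ref{lem:vanish}(ii) with $s=\lceil\sqrt q\,\rceil$.
These lines then also lie in the zero set of a polynomial of degree less than $2q^{3/2}$ that is coprime to $f$.
By B\'ezout's theorem there are at most $2\Delta q^{3/2}$ of them, a contradiction.

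Now take $s=\lfloor240\,q^3/|S|\rfloor+1$, so that $s\le241\,q^3/|S|\le q$.
By Lemma \ref{lem:vanish}(i), a nonzero polynomial of degree at most $241\,q^4/|S|$ vanishes on all the lines $\ell_x$.
Each line lies in the zero set of one of its irreducible factors.
Summing the bound of the previous paragraph over these factors, we obtain
\[
|S|\le40\,q^{3/2}\cdot\frac{241\,q^4}{|S|}.
\]
Thus $|S|^2\le9640\,q^{11/2}$, contrary to our assumption.
\end{IEEEproof}

\begin{thebibliography}{99}

\bibitem{CB}
Y.~Cassuto and M.~Blaum, ``Codes for symbol-pair read channels,'' \emph{IEEE Trans. Inform. Theory}, vol.~57, no.~12, pp.~8011--8020, 2011.

\bibitem{Chee}
Y.~M. Chee, L.~Ji, H.~M. Kiah, C.~Wang, and J.~Yin, ``Maximum distance separable codes for symbol-pair read channels,'' \emph{IEEE Trans. Inform. Theory}, vol.~59, no.~11, pp.~7259--7267, 2013; arXiv:1211.1728.

\bibitem{Keevash}
P.~Keevash, ``The existence of designs II,'' arXiv:1802.05900, 2018.

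\bibitem{Potapov}
V.~N. Potapov, ``Perfect combinatorial structures in coding theory and cryptography,'' arXiv:2609.09225, 2026.

\bibitem{KZL}
X.~Kai, S.~Zhu, and P.~Li, ``A construction of new MDS symbol-pair codes,'' \emph{IEEE Trans. Inform. Theory}, vol.~61, no.~11, pp.~5828--5834, 2015.

\bibitem{Ding}
B.~Ding, G.~Ge, J.~Zhang, T.~Zhang, and Y.~Zhang, ``New constructions of MDS symbol-pair codes,'' arXiv:1605.08859, 2016.

\bibitem{He}
J.~He, Z.~Zhang, X.~Wang, and Z.~Lin, ``MDS and AMDS symbol-pair codes from three families of simple root cyclic codes,'' arXiv:2610.14435, 2026.

\bibitem{LiGe}
S.~Li and G.~Ge, ``Constructions of maximum distance separable symbol-pair codes using cyclic and constacyclic codes,'' arXiv:1608.02687, 2016.

\bibitem{MaLuo}
J.~Ma and J.~Luo, ``Constructions of MDS symbol-pair codes with minimum distance seven or eight,'' arXiv:2010.04329, 2020.

\bibitem{QiuFang}
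R.~Qiu and W.~Fang, ``New constructions of MDS symbol-pair codes via simple-root cyclic codes,'' arXiv:2503.20137, 2025.

\bibitem{Chen}
H.~Chen, ``Covering $b$-symbol metric codes and the generalized Singleton bound,'' arXiv:2206.12668, 2022.

\bibitem{LSW}
B.~Lund, S.~Saraf, and C.~Wolf, ``Finite field Kakeya and Nikodym sets in three dimensions,'' \emph{SIAM J. Discrete Math.}, vol.~32, 2018.

\bibitem{HPVZ}
Z.~Hunter, C.~Pohoata, J.~Verstra\"ete, and S.~Zhang, ``Large point-line matchings and small Nikodym sets,'' arXiv:2601.19879, 2026.

\bibitem{Pohoata}
C.~Pohoata, ``The sharp exponent for the minimal distance problem,'' arXiv:2607.20422, 2026.

\bibitem{AS}
N.~Alon and J.~H. Spencer, \emph{The Probabilistic Method}, 4th~ed. Wiley, 2016.

\bibitem{Pavese}
F.~Pavese, ``$(r,s)$-sets from Desarguesian ovoids,'' arXiv:2605.22289, 2026.

\bibitem{DKSS}
Z.~Dvir, S.~Kopparty, S.~Saraf, and M.~Sudan, ``Extensions to the method of multiplicities, with applications to Kakeya sets and mergers,'' \emph{SIAM J. Comput.}, vol.~42, no.~6, pp.~2305--2328, 2013.

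\end{thebibliography}

\end{document}
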